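\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\newcommand{\bI}{\mathbf{I}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bV}{\mathbf{V}}

\title{Smallest snarks with oddness 4 and an essential cut\\ of size at most 5 have order 44}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goedgebeur, M\'a\v{c}ajov\'a and \v{S}koviera proved that a snark with cyclic connectivity $4$ and oddness at least $4$ has at least $44$ vertices, and left the case of higher cyclic connectivity open. We extend their bound to every cyclically $4$-edge-connected snark having a cycle-separating cut of size at most $5$ other than the boundary of a $5$-cycle. The proof uses published enumerations but no new computation. Snarks without such a cut remain unsettled. We also construct, for every even $\omega\ge4$, a snark with cyclic connectivity $4$, girth $5$ and oddness at least $\omega$ on at most $12.2\,\omega$ vertices. This improves the asymptotic bound $13\,\omega$ of Lukot'ka, M\'a\v{c}ajov\'a, Maz\'ak and \v{S}koviera.
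\end{abstract}

\section{Introduction}

A \emph{snark} is a connected cubic graph with no proper $3$-edge-colouring. The \emph{oddness} $\omega(G)$ of a bridgeless cubic graph $G$ is the least number of odd cycles in a $2$-factor of $G$. It is even, and it is positive exactly for snarks. Many questions about flows and matchings become manageable when the oddness is $2$, so it is natural to ask how small a well-connected snark of larger oddness can be. As in \cite{GMS1}, let $m(\omega,k)$ be the least order of a cyclically $k$-edge-connected snark with oddness at least $\omega$.

Brinkmann et al.\ \cite{BGHM} found that all cyclically $4$-edge-connected snarks of girth at least $5$ on at most $36$ vertices have oddness $2$. Lukot'ka et al.\ \cite{LMMS} constructed one with oddness $4$ on $44$ vertices. Goedgebeur, M\'a\v{c}ajov\'a and \v{S}koviera \cite{GMS1} proved that $44$ is the minimum when the cyclic connectivity is \emph{exactly} $4$, and later determined the $31$ extremal graphs \cite{GMS2}. Their Problem~1 in \cite{GMS1} asks for $m(4,4)$, which requires dealing with cyclically $5$-edge-connected snarks on $38$, $40$ and $42$ vertices. Brinkmann and Van Overberghe \cite{BVO} recently listed all strong snarks on up to $40$ vertices. Snarks of oddness at least $4$ are strong, so these lists contain all candidates of order $38$ and $40$. They do not reach order $42$.

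Call an edge-cut \emph{essential} if it is cycle-separating and neither of its sides is a $5$-cycle. Our main result carries the theorem of \cite{GMS1} over from $4$-cuts to essential $5$-cuts.

\begin{theorem}\label{thm:main}
The smallest order of a cyclically $4$-edge-connected snark that has oddness at least $4$ and an essential edge-cut of size at most $5$ is $44$.
\end{theorem}

Cyclically $5$-edge-connected cubic graphs with no essential $5$-cut are called \emph{theta-connected} by Robertson, Seymour and Thomas \cite{RST}. Thus only a theta-connected snark can refute the equality $m(4,4)=44$. We have not been able to exclude such snarks, so we do not determine $m(4,4)$.

The proof starts from the analysis of $5$-cuts by Kempe chains due to Cameron, Chetwynd and Watkins \cite{CCW}, which replaces one side of the cut by a small standard piece. This replacement may destroy cyclic $4$-edge-connectivity. Where that can happen, we insert one or two pieces of the Petersen graph. They restore the connectivity and create a $4$-cut at the same time. The new graph may have two vertices more than the old one, but it then belongs to the $31$ graphs of \cite{GMS2}, and their structure gives a contradiction.

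Our second result concerns arbitrary oddness. Lukot'ka et al.\ \cite{LMMS} constructed cyclically $4$-edge-connected snarks whose ratio of order to oddness tends to $13$. To our knowledge this ratio has not been improved since.

\begin{theorem}\label{thm:ratio}
For every even $\omega\ge4$ there is a snark with cyclic connectivity $4$, girth $5$ and oddness at least $\omega$ whose order is
\[
13\,\omega-8-8\Bigl\lfloor\frac{\omega-2}{10}\Bigr\rfloor .
\]
In particular, $m(\omega,4)\le 12.2\,\omega$.
\end{theorem}

For $\omega=4$ the formula gives $44$. The proof of Theorem~\ref{thm:ratio} is independent of any computation.

Section~\ref{sec:prelim} collects definitions and the published results that we use. Section~\ref{sec:decomp} studies decompositions along $5$-cuts, and Section~\ref{sec:main} proves Theorem~\ref{thm:main}. Theorem~\ref{thm:ratio} is proved in Section~\ref{sec:ratio}. The last section describes what remains open.

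\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{2.1. Graphs and multipoles.}
Graphs are finite and loopless, and may have parallel edges. A \emph{$k$-pole} is a cubic graph that is allowed to have dangling edges, with $k$ free ends in total. These ends are its \emph{semiedges}, and the vertices incident with dangling edges are its \emph{terminals}. A \emph{connector} is a distinguished pair of semiedges. If $M$ and $M'$ are $k$-poles with numbered semiedges, $M*M'$ is the cubic graph obtained by joining equally numbered semiedges. We write $|M|$ for the number of vertices.

For a vertex set $X$, let $\delta(X)$ be the set of edges with exactly one end in $X$. Severing these edges in a cubic graph turns $X$ into a multipole, which we also call $X$.

Let $P$ be the Petersen graph. It is cyclically $5$-edge-connected and hypohamiltonian, and each of its $2$-factors consists of two induced $5$-cycles. We use the following multipoles. The names $\bI$, $\bH$ and $\bN$ are those of \cite{GMS2}.

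\begin{itemize}
\item The $4$-pole $\bI$ arises from $P$ by removing two adjacent vertices. The edges that led to one removed vertex form a connector. It has $8$ vertices and four pairwise non-adjacent terminals.
\item A $4$-pole $\bH$ arises from $P$ by severing two independent edges. Without their dangling edges, both $\bI$ and $\bH$ are $2$-edge-connected.
\item The \emph{negator} $\bN$ arises from $P$ by removing a path on three vertices. Each end of the path gives a connector, and the middle vertex gives the \emph{residual} semiedge. The graph of $\bN$ consists of two vertices joined by paths of lengths $2$, $3$ and $3$.
\item The $5$-poles $\bW$ and $\bC$ are a path on three vertices and a $5$-cycle, respectively, completed by dangling edges.
\item For $k\in\{1,2\}$, the $5$-pole $\bV_k$ has $8k+1$ vertices. Take $k$ copies of $\bI$ and, if $k=2$, join a connector of one to a connector of the other. Two connectors are left free. Attach one semiedge of one of them to a new vertex $z$ with two dangling edges.
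\end{itemize}

\medskip\noindent\textbf{2.2. Cyclic connectivity.}
A cut $\delta(X)$ is \emph{cycle-separating} if both $X$ and its complement contain cycles. A cubic graph with two disjoint cycles is \emph{cyclically $k$-edge-connected} if all such cuts have at least $k$ edges. The largest such $k$ is its \emph{cyclic connectivity}, which is at most the girth. If $X$ induces a forest with $c$ components in a cubic graph, then
\begin{equation}\label{eq:forest}
|\delta(X)|=|X|+2c.
\end{equation}
A \emph{fragment} of a cyclically $5$-edge-connected cubic graph is a set $X$ with $|\delta(X)|=5$ such that both $X$ and its complement have at least five vertices. By \eqref{eq:forest}, fragments are exactly the sides of cycle-separating $5$-cuts. Their order is odd.

\begin{lemma}\label{lem:frag}
Let $G$ be a cyclically $5$-edge-connected cubic graph.
\begin{itemize}
\item[\rm(i)] If $X\ne\emptyset$, $|\delta(X)|\le4$ and $G-X$ contains a cycle, then $X$ is a single vertex or a pair of adjacent vertices.
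\item[\rm(ii)] Every fragment has five distinct terminals. A fragment of order $5$ is $\bC$, and one of order $7$ is $\bN$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{eq:forest}. Removing a vertex with two or more dangling edges from a fragment would contradict (i). A fragment of order $5$ contains a cycle, so it is $\bC$. A fragment of order $7$ has two vertices of degree $3$ and five of degree $2$. It has no room for two disjoint cycles, so it consists of three paths with common ends and total length $8$. As the girth is at least $5$, their lengths are $2$, $3$ and $3$.
\end{proof}

\begin{theorem}[M\'a\v{c}ajov\'a and Rajn\'ik \cite{MR}]\label{thm:MR}
If $B$ is a fragment other than a $5$-cycle, then $B*\bW$ is cyclically $5$-edge-connected for a suitable numbering of the semiedges.
\end{theorem}

Call a graph with all degrees in $\{3,4\}$ \emph{firm} if $|\delta(X)|\ge4$ whenever both $X$ and its complement have at least two vertices. Firm cubic graphs have no cycle-separating cut of size less than $4$. The next lemma lets us treat a copy of $\bI$ as a vertex of degree $4$.

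\begin{lemma}\label{lem:contract}
Let $G$ be a graph with degrees in $\{3,4\}$ and let $K$ be a copy of $\bI$ in $G$ with $|\delta(K)|=4$. If the contraction $G/K$ is firm and has at least four vertices, then $G$ is firm.
\end{lemma}

\begin{proof}
Suppose that $|\delta(X)|\le3$, with at least two vertices on each side. Since $G/K$ is firm and $K$ becomes a vertex of degree $4$, both sides meet $K$. We may assume that $X$ contains at most two terminals of $K$. Every set of at least two vertices of $\bI$ has at least four edges leaving it, as this holds in $P$. Hence $X'=X\setminus K$ is non-empty.

Let $d\ge2$ be the number of edges between $X\cap K$ and $K\setminus X$, and let $t\le2$ be the number between $X\cap K$ and $X'$. Then $|\delta(X')|\le|\delta(X)|-d+t\le3$. By the firmness of $G/K$, the set $X'$ is a single vertex of degree $3$, and so $t=2$. This vertex and the contracted vertex form a two-element set of $G/K$ with at most three edges leaving it, a contradiction.
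\end{proof}

\medskip\noindent\textbf{2.3. Edge-colourings.}
The colours $1,2,3$ are the non-zero elements of $\mathbb Z_2\times\mathbb Z_2$. A \emph{labelling} of a multipole is any assignment of colours to its edges. A vertex is \emph{faulty} if the sum of its three colours is non-zero, that is, if they are not distinct. A \emph{colouring} is a labelling without faulty vertices. The sum of the colours of all semiedges equals the sum of the sums at all vertices, so it is zero in a colouring.

We record three simple facts.
\begin{itemize}
\item[(F1)] In a colouring of $\bI$, the two edges of each connector have the same colour.
\item[(F2)] In a colouring of $\bN$, one connector has sum zero and the sum of the other is the colour of the residual semiedge.
\item[(F3)] Attach two semiedges of a multipole to two new adjacent vertices, each with a new dangling edge. Then every colouring extends, and the new semiedges have equal colours if and only if the old ones do.
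\end{itemize}
A colouring violating (F1) or (F2) would extend to $P$. For (F3), give the new proper edge a colour used on neither of the old semiedges.

In a colouring of a $5$-pole $M$, one colour occurs on three semiedges and each of the other two occurs once. The two semiedges with the rare colours form the \emph{type} of the colouring. The type determines the colours of all semiedges up to a permutation of colours. The \emph{type graph} $T(M)$ has the five semiedges as vertices and the types of all colourings as edges. The following observation goes back to \cite{CCW}.

\begin{lemma}\label{lem:type}
No vertex of $T(M)$ has degree $1$. Hence $T(M)$ contains a cycle if $M$ is colourable.
\end{lemma}

\begin{proof}
Let the semiedges $i$ and $j$ have colours $2$ and $3$, and let the others have colour $1$. The $1$-$3$-Kempe chain starting at $j$ ends at some $k\notin\{i,j\}$. Switching it gives the type $\{i,k\}$.
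\end{proof}

The graph $T(\bC)$ is the $5$-cycle of consecutive semiedges. The graph $T(\bW)$ is the $4$-cycle joining the two semiedges at one end of the path to the two at the other end. By (F1), two semiedges of $\bV_k$ always have equal colours, so all edges of $T(\bV_k)$ lie in the triangle formed by the other three. By (F2), Lemma~\ref{lem:type} and symmetry, $T(\bN)$ is a \emph{bowtie}, that is, two triangles with one common vertex.

\medskip\noindent\textbf{2.4. Snarks.}
Given a $2$-factor $F$, colour the edges outside $F$ with $3$ and alternate $1$ and $2$ along each cycle of $F$. This gives a labelling with exactly one faulty vertex on each odd cycle and no others. The position of the faulty vertex on its cycle can be chosen freely. There is a partial converse.

\begin{lemma}[Steffen {\cite[Lemma~2.5, Theorem~2.7]{St}}]\label{lem:steffen}
A bridgeless cubic graph that has a labelling with at most two faulty vertices has oddness at most $2$.
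\end{lemma}

Let $F$ be a $2$-factor of a cubic graph containing a copy of $\bI$. The numbers of edges of $F$ in the two connectors have the same parity. We call the copy \emph{odd} or \emph{even} accordingly.

\begin{lemma}\label{lem:I}
In an odd copy of $\bI$, the $2$-factor consists of a $5$-cycle and a path on three vertices between the two connectors. An even copy contains no odd cycle of $F$. Moreover, if a connector of an even copy lies in $F$, then $F$ joins its two edges by a path inside the copy with an even number of vertices.
\end{lemma}

\begin{proof}
Let $u$ and $v$ be the vertices removed from $P$. In the odd case, restoring $u$, $v$ and $uv$ gives a $2$-factor of $P$ containing $uv$, and the claim follows. If both connectors lie in $F$, restoring $u$ and $v$ gives a $2$-factor of $P$ without $uv$. Then $u$ and $v$ lie on different $5$-cycles, so both paths have four vertices. If exactly one connector or neither lies in $F$, we obtain a $2$-factor of a subgraph of $P$ on nine or eight vertices. It is a single cycle because $P$ has girth $5$.
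\end{proof}

The two \emph{Loupekine snarks} of order $22$ consist of three negators joined cyclically along their connectors, together with a vertex incident with the three residual edges; see \cite{MRS}. The computer-assisted results needed for Theorem~\ref{thm:main} are the following.

\begin{theorem}\label{thm:known}\
\begin{itemize}
\item[\rm(a)] {\rm\cite{GMS1}} The smallest order of a snark with cyclic connectivity $4$ and oddness at least $4$ is $44$.
\item[\rm(b)] {\rm\cite{GMS2}} There are exactly $31$ such snarks of order $44$. Each contains four pairwise disjoint multipoles, each of which is a copy of $\bI$ or $\bH$.
\item[\rm(c)] {\rm\cite{BGHM}} Every cyclically $4$-edge-connected snark of girth at least $5$ and order at most $36$ has oddness $2$.
\item[\rm(d)] {\rm\cite{BGHM}} The only cyclically $4$-edge-connected snark of order less than $18$ is $P$. There are exactly six cyclically $5$-edge-connected snarks of order at most $24$. They are $P$ and the flower snark $J_5$, both hypohamiltonian, the two Loupekine snarks of order $22$, and two snarks of order $24$.
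\end{itemize}
\end{theorem}

The second sentence of (b) is read off from the six classes in \cite[Section~3]{GMS2}, which contain $5$, $4$, $5$, $4$, $5$ and $4$ such multipoles. By (a) and (c), every cyclically $4$-edge-connected cubic graph of order at most $36$ has oddness at most $2$.

\section{Decomposition along 5-edge-cuts}\label{sec:decomp}

Throughout this section $G$ is a cyclically $5$-edge-connected cubic graph, and all fragments are fragments of $G$. We first determine when a fragment can be completed without creating a small cut.

\begin{lemma}\label{lem:conn}
Let $A$ be a fragment and let $Y\in\{\bW,\bC,\bV_1,\bV_2\}$. If no vertex of $Y$ is joined in $A*Y$ to two adjacent vertices of $A$, then $A*Y$ is cyclically $4$-edge-connected.
\end{lemma}

\begin{proof}
Let $Y'$ arise from $Y$ by contracting its copies of $\bI$, if any. By Lemma~\ref{lem:contract} it suffices to show that $A*Y'$ is firm. In all four cases $Y'$ is connected, and every set of at least two of its vertices has at least four edges leaving it. Moreover, every bridge of $Y'$ separates a single vertex with two semiedges from the other three semiedges.

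Suppose that $|\delta(X)|\le3$ in $A*Y'$, with at least two vertices on each side. We may assume that $X$ contains $t\le2$ terminals of $A$. The set $X$ is not contained in $Y'$, and by Lemma~\ref{lem:frag}(i) it is not contained in $A$. Since $Y'$ is connected and some terminals of $A$ lie outside $X$, some edge of $\delta(X)$ has an end in $Y'$. So the number $d$ of edges between $X\cap A$ and $A\setminus X$ is at most $2$.

In $G$ exactly $d+t\le4$ edges leave $X\cap A$. By Lemma~\ref{lem:frag}(i), we get $d=2$, and $X\cap A$ is one terminal or two adjacent terminals. Thus exactly one edge of $\delta(X)$ has an end in $Y'$. We cannot have $Y'\subseteq X$, as there would be at least three such edges. Hence this edge is a bridge of $Y'$, and none of the five edges between $A$ and $Y'$ is in $\delta(X)$. It follows that $X\cap A$ consists of two adjacent terminals joined to one vertex of $Y$, contrary to the hypothesis.
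\end{proof}

The next lemma shows that large oddness cannot be shared evenly across a $5$-cut with a colourable side.

\begin{lemma}\label{lem:glue}
Suppose that $\omega(G)\ge4$ and $G=A*B$, where $B$ is a colourable $5$-pole.
\begin{itemize}
\item[\rm(i)] The $5$-pole $A$ is uncolourable.
\item[\rm(ii)] If $T(B)$ has no isolated vertex, then every labelling of $A$ has at least two faulty vertices.
\end{itemize}
\end{lemma}

\begin{proof}
If labellings of $A$ and $B$ disagree on $r$ edges of the cut, they combine to a labelling of $G$ with at most $r$ additional faulty vertices. We use this to contradict Lemma~\ref{lem:steffen}.

(i) If $A$ is colourable, then $T(A)$ and $T(B)$ both contain cycles, and these have a common vertex $p$. So there are types $\{p,q\}$ of $A$ and $\{p,r\}$ of $B$. After permuting colours, the two colourings agree except possibly on $q$ and $r$.

(ii) By (i), it is enough to exclude a labelling of $A$ with exactly one faulty vertex $v$. Let $\sigma\ne0$ be the sum at $v$. It is also the sum over the five semiedges. Both at $v$ and on the semiedges, $\sigma$ therefore occurs an odd number of times and each other colour an even number of times.

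We first arrange that $\sigma$ occurs on exactly one semiedge. If it occurs on three or five, there is a colour $x\ne\sigma$ such that every semiedge has colour $\sigma$ or $x$. In the subgraph of edges not coloured $x$, the vertex $v$ has odd degree and all other vertices have degree $2$. This subgraph thus contains a path from $v$ to a semiedge of colour $\sigma$. Add $x$ to the colours along the path. Then $v$ is still the only faulty vertex, its sum is $\sigma+x$, and this colour occurs on exactly one semiedge.

So let $p$ be the only semiedge of colour $\sigma$, and let $q$ be a neighbour of $p$ in $T(B)$. Let $a$ be the colour of $q$ and put $b=a+\sigma$. The remaining three semiedges have colours $a,a,a$ or $a,b,b$. In the first case change the colour of $q$ to $b$. In the second case change the colour of the other semiedge coloured $a$ to $b$. Either way we obtain a pattern of type $\{p,q\}$. Hence some colouring of $B$ disagrees with the labelling of $A$ on just one edge, and $G$ has a labelling with at most two faulty vertices.
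\end{proof}

We now bound the orders of some special fragments.

\begin{lemma}\label{lem:size}
Let $B$ be a fragment with $|B|\ge7$.
\begin{itemize}
\item[\rm(i)] If $T(B)$ contains a $4$-cycle, then $|B|\ge9$.
\item[\rm(ii)] If $T(B)$ is a $5$-cycle, then $|B|\ge11$.
\item[\rm(iii)] If $T(B)$ is a triangle together with two isolated vertices, then $|B|\ge15$.
\end{itemize}
\end{lemma}

\begin{proof}
In all three cases $T(B)$ is not a bowtie, so $|B|\ge9$ by Lemma~\ref{lem:frag}(ii). This proves (i).

In case (ii), the complement of $T(B)$ is also a $5$-cycle. So $B*\bC$ is a snark for a suitable numbering, and it is cyclically $4$-edge-connected by Lemma~\ref{lem:conn}. Theorem~\ref{thm:known}(d) excludes $|B|=9$.

For (iii), we may assume that $B$ is a smallest fragment with such a type graph. Let the triangle be $\{i,j,k\}$. The other two semiedges $l$ and $m$ have equal colours in every colouring. Suppose that the terminals of $i$ and $j$, or those of $l$ and $m$, are adjacent. Deleting these two vertices leaves a smaller colourable fragment. By (F3), it again has two semiedges whose colours are always equal. By Lemma~\ref{lem:type} its type graph is again a triangle with two isolated vertices, contrary to minimality.

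Now attach one end of $\bW$ to $i,j$ and the other end to $l,m$. The type graphs have no common edge, so $B*\bW$ is a snark. It is cyclically $4$-edge-connected by Lemma~\ref{lem:conn} and has at least $12$ vertices. By Theorem~\ref{thm:known}(d), $|B|+3\ge18$.
\end{proof}

\begin{lemma}\label{lem:small}
Every uncolourable fragment with at most $21$ vertices contains a negator.
\end{lemma}

\begin{proof}
We begin by identifying the two snarks of order $24$ in Theorem~\ref{thm:known}(d). Let $L$ be a Loupekine snark of order $22$, with negators $N_1,N_2,N_3$ and remaining vertex $z$. Subdivide the two edges between $N_3$ and $N_1$ by vertices $x$ and $y$, and add the edge $xy$. Call the result $L'$.

The graph $L'$ is uncolourable. Indeed, in a colouring one connector of $N_2$ would have non-zero sum. By (F2), the residual edges of both negators at this connector would have that sum as their colour, and these edges meet at $z$.

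A path in $\bN$ between two terminals has at least two vertices. It has at least three if one terminal carries the residual semiedge, and at least four if both belong to one connector. A cycle of $L'$ of length at most $5$ that is not contained in a negator would consist of one or two such paths and some of $x,y,z$. With one path, it would contain $x$, $y$ and a path of at least four vertices. With two, it would contain either $z$ and two paths of at least three vertices, or two paths of at least four vertices. So there is no such cycle, and in particular $L'$ has girth $5$.

Consequently, a cycle-separating cut of $L'$ has at least three vertices of $L$ on each side. By \eqref{eq:forest} and the cyclic connectivity of $L$, it has at least five edges. Thus $L'$ is cyclically $5$-edge-connected. Furthermore, $x,y,z$ are the only vertices of $L'$ on no $5$-cycle, and $xy$ is the only edge among them. So $L'$ determines $L$. The two choices of $L$ therefore give both snarks of order $24$.

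Now let $B$ be an uncolourable fragment with $|B|\le21$. By Theorem~\ref{thm:MR}, some $B*\bW$ is a cyclically $5$-edge-connected snark of order at most $24$. It is not hypohamiltonian. Otherwise, deleting two vertices of $\bW$ would leave a graph with a Hamilton path, and such a graph is colourable. So $B*\bW$ is one of the four graphs $L$ and $L'$, and it contains three disjoint negators. No vertex of a negator has two neighbours outside it, so the path $\bW$ misses one of the three.
\end{proof}

The last lemma of this section allows replacements that raise the order to $44$.

\begin{lemma}\label{lem:44}
Let $A$ be a fragment and let $Y\in\{\bV_1,\bV_2\}$. If $A*Y$ is cyclically $4$-edge-connected and has at most $44$ vertices, then $\omega(A*Y)\le2$.
\end{lemma}

\begin{proof}
Since $Y$ contains $\bI$, the cyclic connectivity of $A*Y$ is exactly $4$. Suppose that its oddness is at least $4$. By Theorem~\ref{thm:known}(a) and (b), it contains four disjoint copies of $\bI$ or $\bH$. None of them lies in $A$, by Lemma~\ref{lem:frag}(i). A copy that meets both $A$ and $Y$ is $2$-edge-connected, so it contains at least two of the five edges between $A$ and $Y$. Hence at least two copies lie in $Y$, and the other two meet $Y$. This gives $|Y|\ge8+8+1+1=18$, whereas $|Y|\le17$.
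\end{proof}

\section{Main result}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A cycle-separating $4$-cut is essential, because its sides have even order. In view of Theorem~\ref{thm:known}(a), it remains to exclude a cyclically $5$-edge-connected snark $G$ that has $\omega(G)\ge4$, at most $42$ vertices, and an essential $5$-cut. Suppose that $G$ is such a snark.

The smaller side of the cut is a fragment with at least $7$ and at most $21$ vertices. Either it is colourable, or it contains a negator by Lemma~\ref{lem:small}. So $G$ has a colourable set $B$ with $|\delta(B)|=5$ and $|B|\ge7$. Choose such a set $B$ as large as possible, and let $A$ be its complement.

By Lemma~\ref{lem:glue}(i), $A$ is uncolourable. In particular it is neither $\bW$ nor $\bC$, so $|A|\ge7$ and both $A$ and $B$ are fragments. No two terminals of $A$ are adjacent, for by (F3) we could otherwise add them to $B$. Hence Lemma~\ref{lem:conn} applies to $A$ with every numbering of the semiedges.

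\medskip\noindent
Claim. \emph{Let $Y\in\{\bW,\bC,\bV_1,\bV_2\}$ be numbered so that $T(Y)\subseteq T(B)$. If $F$ is a $2$-factor of $A*Y$ with at most two odd cycles, then exactly one odd cycle of $F$ lies in $A$ and exactly one lies in $Y$. In particular, $A$ has a labelling with one faulty vertex.}

\medskip\noindent
Proof of Claim. If no odd cycle lies in $A$, we can place all faulty vertices outside $A$, and $A$ is colourable. If no odd cycle lies in $Y$, we can place all faulty vertices in $A$. Then $Y$ is properly coloured, with a type that belongs to $T(B)$. Replacing $Y$ by a suitably coloured $B$ gives a labelling of $G$ with at most two faulty vertices, contrary to Lemma~\ref{lem:steffen}. This proves the claim.

\medskip
By Lemma~\ref{lem:type}, the graph $T(B)$ contains a cycle and has no vertex of degree $1$. If it contains no $4$-cycle, it is therefore a $5$-cycle, a bowtie, or a triangle with two isolated vertices. In each of the four cases below we number the semiedges of $Y$ so that $T(Y)\subseteq T(B)$.

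\medskip\noindent
\textbf{Case 1.} \emph{$T(B)$ contains a $4$-cycle.} Take $Y=\bW$. By Lemma~\ref{lem:size}(i), the graph $A*Y$ has at most $42-9+3=36$ vertices. It is cyclically $4$-edge-connected, so its oddness is at most $2$. As $\bW$ contains no cycle, this contradicts the claim.

\medskip\noindent
\textbf{Case 2.} \emph{$T(B)$ is a $5$-cycle.} Take $Y=\bC$. By Lemma~\ref{lem:size}(ii), the graph $A*Y$ has at most $42-11+5=36$ vertices, so again its oddness is at most $2$. By the claim, $A$ has a labelling with one faulty vertex. This contradicts Lemma~\ref{lem:glue}(ii).

\medskip\noindent
\textbf{Case 3.} \emph{$T(B)$ is a bowtie.} Take $Y=\bV_1$. The graph $A*Y$ has at most $42-7+9=44$ vertices, so its oddness is at most $2$ by Lemma~\ref{lem:44}. As in Case~2, the claim contradicts Lemma~\ref{lem:glue}(ii).

\medskip\noindent
\textbf{Case 4.} \emph{$T(B)$ is a triangle with two isolated vertices.} Take $Y=\bV_2$. By Lemma~\ref{lem:size}(iii), the graph $A*Y$ has at most $42-15+17=44$ vertices. By Lemma~\ref{lem:44}, it has a $2$-factor $F$ with at most two odd cycles. The two copies of $\bI$ in $Y$ share a connector, so they are both odd or both even.

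If both are odd, $Y$ contains two $5$-cycles of $F$ by Lemma~\ref{lem:I}. Suppose that both are even. The vertex $z$ of $\bV_2$ lies on no cycle inside $Y$. So every cycle of $F$ inside $Y$ lies in one copy or consists of two paths of even order, and it is even. In neither case does $Y$ contain exactly one odd cycle of $F$. This contradicts the claim and completes the proof.
\end{proof}

\section{Snarks with larger oddness}\label{sec:ratio}

Among graphs with $2$-edge-cuts, Lukot'ka et al.\ \cite{LMMS} reach the ratio $7.5$ by using the Petersen graph with one severed edge. Among cyclically $4$-edge-connected graphs they reach $13$ with chains of copies of $\bI$ and $\bH$. We combine the two ideas. Such a chain is routed through the severed Petersen graph, which removes its small cuts but keeps its odd cycles. The count involves even subgraphs with isolated vertices, as in the study of weak oddness \cite{LM}.

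Let $S$ be a graph with a distinguished cycle $R$, the \emph{ring}. Suppose that the vertices of $R$ have degree $2$ or $3$ and all other vertices have degree $3$. We build a cubic graph $G(S)$ as follows. Replace each edge of $R$ by a copy of $\bI$, assigning one connector to each end of the edge. At a vertex $x$ of $R$ two connectors meet. Join one semiedge of the first to one semiedge of the second, and call this the \emph{direct edge} at $x$. If $x$ has degree $3$, attach the other two semiedges to $x$. If $x$ has degree $2$, delete $x$ and join these two semiedges as well.

An \emph{even subgraph} of $S$ is a spanning subgraph with all degrees $0$ or $2$. The \emph{weight} of one of its components is the number of its ring edges plus the number of its vertices that have degree $3$ in $S$. The \emph{cost} of an even subgraph is the number of its ring edges plus the number of its components of odd weight.

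\begin{lemma}\label{lem:cost}
For every $2$-factor $F$ of $G(S)$ there is an even subgraph of $S$ whose cost is at most the number of odd cycles of $F$.
\end{lemma}

\begin{proof}
Let $E$ be the spanning subgraph of $S$ formed by the non-ring edges that lie in $F$ and the ring edges whose copies of $\bI$ are odd. At a ring vertex $x$, the two copies have different parities exactly when $x$ has a third edge and this edge lies in $F$. So $E$ is an even subgraph. By Lemma~\ref{lem:I}, each ring edge of $E$ gives a $5$-cycle of $F$ inside its copy of $\bI$. We find a further odd cycle for each component of odd weight.

Let $x$ be isolated in $E$ and have degree $3$ in $S$. Then $x$ is on the ring, both adjacent copies are even, and $F$ contains both edges from $x$ to these copies. So $F$ also contains the direct edge at $x$. The cycle of $F$ through $x$ consists of $x$ and two paths of even order, and it is odd.

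Now consider a cycle of $E$. The $2$-factor $F$ crosses the copy of each of its ring edges by a path on three vertices. At a ring vertex between two odd copies, $F$ passes from one copy to the other, through the vertex if it has degree $3$ in $S$. At a ring vertex $x$ between an odd and an even copy, $F$ leaves the odd copy either by the edge to $x$ or by the direct edge. In the latter case it reaches $x$ along a path of even order in the even copy. In both cases it continues along the third edge at $x$. Thus the cycle of $E$ gives a cycle of $F$ whose length has the parity of the weight. All the cycles obtained are distinct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
Write $\omega=10a+2j+2$ with integers $a\ge0$ and $0\le j\le4$. We assemble $S$ from three kinds of \emph{blocks}. Each block has a distinguished path between its two \emph{ends}.
\begin{itemize}
\item A \emph{point} is a single vertex, which serves as both ends.
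\item A \emph{digon} consists of two vertices joined by two parallel edges. One of these edges is the distinguished path.
\item A \emph{Petersen block} is obtained from $P$ as follows. Choose a $5$-cycle $v_0v_1v_2v_3v_4$ and delete the edge $v_4v_0$. Replace each of its other four edges by a \emph{link}, which is a path of length $3$ with its middle edge doubled. The block has $18$ vertices. Its distinguished path runs from $v_0$ to $v_4$ through the four links and has $12$ edges.
\end{itemize}
Arrange $a$ Petersen blocks, $j+1$ digons and $j$ points in any cyclic order. Join the last end of each block to the first end of the next one by a \emph{connecting edge}. There are $a+2j+1$ connecting edges. Together with the distinguished paths they form the ring $R$ of the resulting graph $S$. Put $G=G(S)$.

The graph $S$ has $18a+2j+2$ vertices of degree $3$, and $R$ has $13a+3j+2$ edges. Hence
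\[
|G|=18a+2j+2+8(13a+3j+2)=122a+26j+18=13\,\omega-8-8a.
\]
Since $j\le4$, this is at most $12.2\,\omega$.

\medskip\noindent
Claim 1. \emph{The graph $G$ has cyclic connectivity $4$ and girth $5$.}

\medskip\noindent
Proof of Claim 1. Contract every copy of $\bI$ to a \emph{node}. The contracted graph has two edge-disjoint cycles through all nodes, one formed by the direct edges and one by the other connections along the ring. So every cut separating two nodes has at least four edges. The vertices of degree $3$ induce a subgraph whose components are single edges and $5$-cycles with pendant edges. So every set of at least two of them has at least four edges leaving it. The contracted graph is therefore firm, and so is $G$, by repeated use of Lemma~\ref{lem:contract}. Each copy of $\bI$ gives a cycle-separating $4$-cut.

A cycle that lies inside a copy of $\bI$, or avoids all copies, has length at least $5$. Any other cycle uses at least three vertices of some copy, because the terminals of $\bI$ are pairwise non-adjacent. It also uses at least two vertices outside that copy, because no outside vertex has two neighbours in it. As $\bI$ contains a $5$-cycle, the girth is $5$.

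\medskip\noindent
Claim 2. \emph{Every even subgraph $E$ of $S$ has cost at least $\omega-1$.}

\medskip\noindent
Proof of Claim 2. Consider a pair of parallel edges, in a digon or in a link. If $E$ contains its ring edge but not the other edge, exchange the two. This removes one ring edge and changes the parity of one component, so the cost does not increase. We may thus assume that this situation does not occur.

If $E$ contains neither of the two edges leaving the parallel pair, then the pair contributes exactly $2$ to the cost. Indeed, it forms either two isolated vertices, or a cycle of weight $3$ with one ring edge. Otherwise $E$ passes through the pair along its non-ring edge. It follows that every link contributes exactly $2$. A link that is not traversed contributes through its parallel pair, and one that is traversed contributes its two outer ring edges. In the latter case the edges and inner vertices of the link add the even amount $4$ to the weight of the traversing cycle.

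Any two connecting edges form a cut of $S$, so $E$ contains all of them or none. For each Petersen block we obtain an even subgraph $E^*$ of $P$ by replacing the traversed links with the original edges, and adding $v_4v_0$ if $E$ contains the connecting edges. Since $P$ has even order and no $2$-factor with only even cycles, $E^*$ has at least two components of odd order. Each of them that does not contain the edge $v_4v_0$ corresponds to a component of $E$ of odd weight inside the block.

Suppose that $E$ contains no connecting edge. Then each Petersen block contributes at least $4\cdot2+2=10$ and each digon contributes $2$. The cost is at least $10a+2(j+1)=\omega$.

Suppose that $E$ contains all connecting edges. Then each Petersen block contributes at least $4\cdot2+1=9$, and the connecting edges contribute $a+2j+1$. The cost is at least $10a+2j+1=\omega-1$. This proves Claim~2.

\medskip
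By Lemma~\ref{lem:cost}, every $2$-factor of $G$ has at least $\omega-1$ odd cycles. Their number is even, so $\omega(G)\ge\omega$.
\end{proof}

\section{Remarks and open problems}

The statement one would like to have is $m(4,4)=44$, and Theorem~\ref{thm:main} falls short of it. A counterexample would have to be theta-connected and of order $38$, $40$ or $42$, and only the last order lies beyond the lists of \cite{BVO}. Our method stops here because it has no smaller $5$-pole to put in place of a $5$-cycle, and it says nothing about cyclically $6$-edge-connected graphs. It does give one more restriction, which may help a computer search. By Lemma~\ref{lem:glue}(ii) with $B=\bC$, a counterexample remains uncolourable after deleting any $5$-cycle together with any further vertex.

\begin{problem}
Does every theta-connected cubic graph on $42$ vertices have oddness at most $2$?
\end{problem}

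For $\omega\le10$ the graphs of Theorem~\ref{thm:ratio} contain no Petersen block, and they are chains of the kind already used in \cite{LMMS}. From $\omega=12$ on, each Petersen block saves eight vertices. We do not claim that the ratio $12.2$ is optimal. The known lower bounds are much smaller: Lukot'ka et al.\ \cite{LMMS} proved that the ratio exceeds $5.52$ for cyclically $4$-edge-connected snarks other than $P$, and Candr\'akov\'a and Lukot'ka \cite{CL} raised this to $35/6$.

\begin{problem}
Determine $\liminf_{\omega\to\infty} m(\omega,4)/\omega$. In particular, is it less than $12$?
\end{problem}

\end{document}
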